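\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}

\begin{document}

\title{Stability in the Erd\H{o}s--Gallai Theorem\\ down to half the extremal number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $t=\lfloor (k-1)/2\rfloor$ and $h(n,k,a)=\binom{k-a}{2}+a(n-k+a)$. For large $n$, a $2$-connected $n$-vertex graph $G$ with circumference less than $k$ has at most $h(n,k,t)$ edges. F\"uredi, Kostochka and Verstra\"ete found the structure of $G$ when $e(G)>h(n,k,t-1)$.

We extend their theorem to every threshold $h(n,k,b)$ with $k/4+1<b<t$. If $n\ge 18k^2/(4b-k-4)$ and $e(G)>h(n,k,b)$, then for some $a$ with $b<a\le t$ there is a set $A$ with $2\le |A|\le a$ such that every path meeting $A$ exactly in its ends has at most $k-2a$ internal vertices. When $b/t$ is close to $1$, it is enough that $n\ge 3t$. The edge bound is tight for every $b$, and the statement is false for $b=(k+1)/4$. For all smaller $b$ and large $n$ we obtain the conclusion with $a\ge b$. We also determine asymptotically, at every edge density, how many edges must be deleted to obtain a subgraph of the extremal graph. The answer jumps at half the extremal number.
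\end{abstract}

\section{Introduction}

How many edges can a graph have if all its cycles are short, and what do the graphs with many edges look like? The study of these questions begins with the following theorem. We write $c(G)$ for the length of a longest cycle in $G$.

\begin{thm}[Erd\H{o}s and Gallai~\cite{EG}]\label{EG}
If $k\ge3$ and $G$ is an $n$-vertex graph with $c(G)<k$, then $e(G)\le \frac12(k-1)(n-1)$.
\end{thm}

Equality is attained by gluing copies of $K_{k-1}$ at cut vertices. For $2$-connected graphs the extremal examples are different. Given $n\ge k>2a$, let $H_{n,k,a}$ consist of a clique of order $k-a$ and $n-k+a$ further vertices, each adjacent to the same $a$ vertices of the clique and to nothing else. Then $c(H_{n,k,a})<k$, and the number of edges is
\[
h(n,k,a):=\binom{k-a}{2}+a(n-k+a).
\]
Throughout the paper, $t:=\lfloor (k-1)/2\rfloor$.

\begin{thm}[Kopylov~\cite{Kop}]
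If $n\ge k\ge5$ and $G$ is a $2$-connected $n$-vertex graph with $c(G)<k$, then $e(G)\le\max\{h(n,k,2),h(n,k,t)\}$.
\end{thm}

Our starting point is a stability version of this result.

\begin{thm}[F\"uredi, Kostochka and Verstra\"ete~\cite{FKV}]\label{FKV}
Suppose that $t\ge2$, $n\ge 3t$, and $G$ is a $2$-connected $n$-vertex graph with $c(G)<k$ and $e(G)>h(n,k,t-1)$. If $k$ is odd and $k\ne7$, then $G\subseteq H_{n,k,t}$. For the other values of $k$, one can delete at most $t$ vertices from $G$ to leave a star forest.
\end{thm}

F\"uredi, Kostochka, Luo and Verstra\"ete~\cite{FKLV} treated the range $n<3t$. Ma and Ning~\cite{MN} added a minimum degree condition, and Ma and Yuan~\cite{MY} counted cliques in place of edges. None of these theorems goes below the threshold given by $H_{n,k,t-1}$, and the next threshold $h(n,k,t-2)$ was proposed as a problem in~\cite{FKV}. Related results under degree conditions are in~\cite{NY,Zhu}. Christoph, M\"uyesser and Wigderson~\cite{CMW} recently proved an approximate theorem that applies at every density: if $c(G)<k$, then after deleting $o(kn)$ edges each component has a vertex cover of size at most $k$.

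We prove an exact theorem that reaches from $h(n,k,t-1)$ down to about half of this number. For $A\subseteq V(G)$, an \emph{$A$-path} is a path of length at least two that meets $A$ exactly in its two ends. We call $A$ an \emph{$a$-hub} if $2\le |A|\le a$ and every $A$-path has at most $k-2a$ internal vertices. For example, the dominating vertices of $H_{n,k,a}$ form an $a$-hub.

\begin{thm}\label{main}
There is an absolute constant $\varepsilon>0$ with the following property. Let $b$ be an integer with $k/4+1<b<t$, and suppose that
\[
\text{\rm(i)}\quad n\ge \frac{18k^2}{4b-k-4}\qquad\text{or}\qquad
\text{\rm(ii)}\quad n\ge 3t\ \text{ and }\ b\ge(1-\varepsilon)t .
\]
If $G$ is a $2$-connected $n$-vertex graph with $c(G)<k$ and $e(G)>h(n,k,b)$, then $G$ has an $a$-hub for some $a$ with $b<a\le t$.
\end{thm}

If $A$ is a $t$-hub of a $2$-connected graph $G$, then $G-A$ has no edges when $k$ is odd, and is a star forest when $k$ is even (see~\cite[Section~5]{FKV}). So for large $k$ the case $b=t-1$ is Theorem~\ref{FKV}. The case $b=t-2$ addresses the problem from~\cite{FKV}: for odd $k\ge15$ and $n$ as above, either $G\subseteq H_{n,k,t}$, or $G$ has a $(t-1)$-hub $A$, whose $A$-paths have at most three internal vertices. Condition~(i) is linear in $k$ when $b/k$ is bounded away from $1/4$, and it always holds for $n\ge18k^2$.

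The edge bound is tight for every $b$. Indeed, let $K$ be the clique of order $k-b$ in $H_{n,k,b}$, and let $2\le|A|\le a$ with $b<a\le t$. Some $A$-path passes through all of $K\setminus A$, and $|K\setminus A|\ge k-b-a>k-2a$.

The range of $b$ cannot be extended either. Let $k=4b-1$, so that $b$ is the largest integer not exceeding $k/4+1$, and let $G=K_2+mK_{2b-2}$ with $m$ large. Then $c(G)=k-1$ and $e(G)=1+(b+\frac12)(n-2)>h(n,k,b)$. Any set $A$ with $2\le|A|\le t$ misses a copy of $K_{2b-2}$, and some $A$-path passes through all of this copy. Since $2b-2>k-2a$ for $a>b$, the conclusion of Theorem~\ref{main} fails.

As usual, there is a consequence for paths.

\begin{cor}
Suppose that $n+1$, $k$ and $b$ satisfy the conditions of Theorem~\ref{main}. Let $G$ be a connected $n$-vertex graph with no path on $k-1$ vertices and with $e(G)>h(n+1,k,b)-n$. Then there are an integer $a$ with $b<a\le t$ and a set $A$ with $1\le|A|<a$ such that every path meeting $A$ exactly in its first vertex has length at most $k-2a$.
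\end{cor}

To see this, add a dominating vertex $z$ and take a hub $A'$ given by Theorem~\ref{main}. If $z\in A'$, then $A'-z$ is as required. Otherwise choose $x\in A'$. Every $(A'-x+z)$-path is an $A'$-path, or becomes one without getting shorter when we replace $x$ by $z$, append $x$ after $z$, or reverse the segment from $x$ to $z$. So $A'-x+z$ is a hub containing $z$.

Below $k/4$ the example above shows that one level may be lost. For large $n$ no more is lost, however small $b$ is.

\begin{thm}\label{all}
For every $k$ there is $m(k)$ such that the following holds for all integers $b$ with $2\le b<t$. If $G$ is a $2$-connected $n$-vertex graph with $c(G)<k$ and $e(G)>(b+\frac12)n+m(k)$, then $G$ has an $a$-hub for some $a$ with $b<a\le t$.
\end{thm}

In particular, for $3\le b<t$ and large $n$, the inequality $e(G)>h(n,k,b)$ forces an $a$-hub with $a\ge b$. Our last result shows that $k/4$ is also the density at which $G$ stops resembling $H_{n,k,t}$. Let $\tau(G)$ be the minimum of $e(G-A)$ over all sets $A$ of $t$ vertices. Up to one edge, this is the number of edge deletions needed to make $G$ a subgraph of $H_{n,k,t}$.

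\begin{thm}\label{curve}
Fix $0<\rho\le1$, and let $k\to\infty$ and $n/k\to\infty$. If $G$ is a $2$-connected $n$-vertex graph with $c(G)<k$ and $e(G)=(\rho+o(1))tn$, then $\tau(G)\le(\varphi(\rho)+o(1))tn$, where
\[
\varphi(\rho)=\begin{cases}\rho&\text{if }\rho\le 1/2,\\[2pt]
\frac14\left(1-\sqrt{2\rho-1}\right)^2&\text{if }\rho>1/2.\end{cases}
\]
The constant $\varphi(\rho)$ is best possible for every $\rho$.
\end{thm}

\medskip
{\bf Organization.} Section~\ref{sclass} lists the known results that we use, and Section~\ref{slem} develops two tools. Theorem~\ref{main} is proved in Section~\ref{smain}, and Theorems~\ref{all} and~\ref{curve} in Section~\ref{srest}.

\medskip
{\bf Notation.} The length of a path or cycle is its number of edges. We write $N(v,U)=N(v)\cap U$ and $d(v,U)=|N(v,U)|$. The number of edges inside $U$ is $e(U)$, and the number between disjoint sets $U$ and $U'$ is $e(U,U')$. A subgraph often stands for its vertex set. On an oriented path or cycle, $x^+$ is the successor of $x$, and $X^+=\{x^+:x\in X\}$. The join of two graphs is $G_1+G_2$, and $mG$ consists of $m$ disjoint copies of $G$.

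\section{Classical theorems}\label{sclass}

\begin{thm}[Dirac~\cite{Dir}]\label{dirac}
If a $2$-connected graph $G$ has a path of length $\ell$, then $c(G)\ge\sqrt{2\ell}$.
\end{thm}

\begin{thm}[Fan~\cite{Fan}]\label{fan}
Let $x,y$ be distinct vertices of a $2$-connected graph. If the vertices other than $x$ and $y$ have average degree $r$, then there is an $x,y$-path of length at least $r$.
\end{thm}

Thus, if $B$ is $2$-connected or a single edge, and $\ell$ is the length of a longest $x,y$-path in $B$, then
\begin{equation}\label{efan}
2e(B)\le \ell(|B|-2)+d_B(x)+d_B(y)\le(\ell+2)(|B|-1).
\end{equation}
We also need a standard fact about longest cycles.

\begin{lem}\label{succ}
Let $C$ be an oriented longest cycle, and let $u,v\notin C$. Then $N(u,C)^+$ is independent, contains no neighbor of $u$, and contains at most one neighbor of $v$.
\end{lem}

\begin{proof}
If $u$ were adjacent to $x$ and $x^+$, we could insert it into $C$. Let $x,y\in N(u,C)$ be distinct. If $x^+y^+$ were an edge, or $x^+vy^+$ were a path, then together with $xuy$ it could replace the edges $xx^+$ and $yy^+$. In each case we would get a longer cycle.
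\end{proof}

\section{Lemmas on dense sets and systems of paths}\label{slem}

\subsection{Dense sets}

Let $U$ and $Z$ be disjoint vertex sets. We say that $Z$ is \emph{$\beta$-dense over $U$} if every nonempty $Z'\subseteq Z$ meets more than $\beta|Z'|$ edges of $G[U\cup Z]$. Each component of $G[Z]$ then has the same property. Starting from $V(G)\setminus U$ and repeatedly deleting sets that violate the condition, we reach a possibly empty set $Z$ that is $\beta$-dense over $U$ and satisfies
\begin{equation}\label{ecore}
e(G)\le e(U\cup Z)+\beta\,(n-|U|-|Z|).
\end{equation}
This is Kopylov's disintegration~\cite{Kop}, applied to sets of vertices. Counting the edges outside a longest cycle goes back to Bondy~\cite{Bon}, and the use of Theorem~\ref{fan} for this purpose follows Fan~\cite{Fan} and Ma and Ning~\cite{MN}.

\begin{lem}\label{dense}
Let $G$ be $2$-connected and $|U|\ge2$. Let $H$ be a connected induced subgraph with at least three vertices that is $\beta$-dense over $U$. Then
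\begin{itemize}
\item[(a)] some $U$-path of length more than $2\beta-2$ meets $H$, or
\item[(b)] $H$ has a path of length $\ell\ge2$ whose ends $u,u'$ each have at least two neighbors in $U$, and $\ell+d(u,U)+d(u',U)>2\beta$.
\end{itemize}
\end{lem}

\begin{proof}
Consider a pair $(B,z)$ in which either $B$ is an end-block of $H$ with cut vertex $z$, or $B=H$ is $2$-connected and $z$ is any of its vertices. Let $s$ be the maximum of $d(v,U)$ over $v\in B-z$. The density condition for $B-z$ gives $e(B)>(\beta-s)(|B|-1)$. By~\eqref{efan}, any two vertices of $B$ are joined in $B$ by a path of length more than $2(\beta-s)-2$. If $s\le1$, then two disjoint paths from $B$ to $U$ give~(a). So assume that $s\ge2$ for every such pair.

Suppose that $H$ is not $2$-connected. In an end-block $B$, choose $u\in B-z$ with $d(u,U)=s$, and let $\ell_B$ be the length of a longest $z,u$-path. Then $\ell_B+s>\beta$. Indeed, if $B$ is an edge this is the density condition for $\{u\}$, and otherwise $2\ell_B\ge\ell_B+2>2(\beta-s)$. Joining these paths from two end-blocks gives~(b).

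Now suppose that $H$ is $2$-connected, with $p$ vertices. At least two of its vertices have two or more neighbors in $U$. Put $\psi(v)=(p-2)d(v,U)-d_H(v)$. Then $\psi(v)\ge p-3$ if $d(v,U)\ge2$, and $\psi(v)\le p-4$ otherwise. So two vertices $u,u'$ with the largest values of $\psi$ each have at least two neighbors in $U$. Let $\ell\ge2$ be the length of a longest $u,u'$-path in $H$. By~\eqref{efan} and averaging,
\begin{align*}
(p-2)\bigl(\ell+d(u,U)+d(u',U)\bigr)&\ge 2e(H)+\psi(u)+\psi(u')\\
&\ge \frac{2(p-2)}{p}\bigl(e(H)+e(H,U)\bigr)>2\beta(p-2).\qedhere
\end{align*}
\end{proof}

Call a cycle $C$ \emph{taut} if, for every $C$-path $P$, both arcs of $C$ between the ends of $P$ are at least as long as $P$. Every longest cycle is taut. The next lemma is one source of the threshold $k/4$.

\begin{lem}\label{taut}
Let $C$ be a taut cycle of length less than $k$ in a $2$-connected graph $G$. If $\beta\ge(k+3)/4$ and $Z$ is $\beta$-dense over $C$, then every component of $G[Z]$ has at most two vertices.
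\end{lem}

\begin{proof}
Apply Lemma~\ref{dense} to a larger component. We show that $|C|>4\beta-4\ge k-1$, which is a contradiction. In case~(a) this follows from tautness.

In case~(b), let $N=N(u,C)$, $N'=N(u',C)$ and $j=|N\cap N'|$. The set $N\cup N'$ divides $C$ into $|N|+|N'|-j$ arcs, each of length at least $2$. At least $\max\{j,2\}$ of them have one end in $N$ and the other in $N'$, and these have length at least $\ell+2$. Since $\ell\ge2$,
\[
|C|\ge 2(|N|+|N'|-j)+\ell\max\{j,2\}\ge 2(|N|+|N'|+\ell-2)>4\beta-4.\qedhere
\]
\end{proof}

By Lemma~\ref{taut} and~\eqref{ecore}, a longest cycle $C$ of a $2$-connected graph with $c(G)<k$ satisfies
\begin{equation}\label{eout}
e(G)\le e(V(C))+\sum_{y\notin C}\max\Bigl\{d(y,C)+\frac12,\ \frac{k+3}4\Bigr\}.
\end{equation}

\subsection{Systems of paths}

An \emph{$A$-system} is a linear forest $F\subseteq G$ that contains all vertices of $A$, has no edge inside $A$, and in which every vertex outside $A$ has degree two. Its \emph{ears} are the $A$-paths it contains; they correspond to the components of $F-A$. Its \emph{weight} is $e(F-A)$. Thus the number of vertices of $F-A$ is the weight plus the number of ears.

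We call $A$ \emph{$g$-good} if every $A$-system with at most $g$ ears has weight less than $k-2|A|$. A $1$-good set of size $a\ge2$ is an $a$-hub, and the system with no ears shows that $a\le t$.

\begin{lem}\label{attach}
Let $F\subseteq G$ be a linear forest that contains all vertices of $A$ and has no edge inside $A$. Suppose that $F-A$ has $j$ components, and that each vertex of $F-A$ with degree less than two in $F$ has at least $j+1$ neighbors in $A$. Then $F$ can be made into an $A$-system by adding edges between $F-A$ and $A$.
\end{lem}

\begin{proof}
Let $v\in F-A$ have degree less than two. As $F$ is acyclic, at most $j-1$ vertices of $A$ have degree two in $F$. At most one other vertex of $A$ lies in the component of $v$. Join $v$ to a neighbor in $A$ that is not among these vertices, and repeat.
\end{proof}

The following lemma supplies good sets. Its last step is the exchange argument of Ore~\cite{Ore}.

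\begin{lem}\label{good}
Let $c(G)<k$, and let $A,Y$ be disjoint vertex sets with $3\le a=|A|\le t$. Suppose that each vertex of $A$ has at least $k-a$ neighbors in $Y$, and each vertex of $Y$ has at least $q$ neighbors in $A$, where $q\ge g+1$. If $q=a$ or $2q\ge a+g+2$, then $A$ is $g$-good.
\end{lem}

\begin{proof}
Suppose not. Among the $A$-systems with at most $g$ ears and weight at least $k-2a$, choose $F$ with the fewest vertices, and let it have $j$ ears. We claim that $|V(F)\cap Y|\le k-2a+j$. Otherwise some ear contains two vertices of $Y$. Delete the internal vertices of this ear that follow its second last vertex in $Y$, and apply Lemma~\ref{attach}. The new system is smaller, has $j$ ears, and has at least $k-2a+j$ vertices outside $A$. This contradicts the choice of $F$.

Order $A$ cyclically as $x_1,\dots,x_a$ so that the ends of each ear are consecutive. Call these $j$ consecutive pairs \emph{fixed}. To some of the other consecutive pairs assign distinct common neighbors in $Y\setminus V(F)$. Choose the order and the assignment so that as many pairs as possible receive a vertex. If all $a-j$ pairs do, we obtain a cycle of length at least $2a+(k-2a)=k$. So we may assume that $x_ax_1$ is not fixed and receives no vertex.

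At most $(k-2a+j)+(a-j-1)<k-a$ vertices of $Y$ are in use. Hence $x_1$ and $x_a$ have unused neighbors $y$ and $y'$ in $Y$, respectively. By maximality $yx_a\notin E(G)$, so $y\ne y'$ and $q<a$. At least $2(q-1)-(a-1)\ge g+1$ indices $i<a$ satisfy $yx_{i+1},y'x_i\in E(G)$. Choose one for which $x_ix_{i+1}$ is not fixed. In the order $x_1,\dots,x_i,x_a,\dots,x_{i+1}$ we can assign $y'$ to $x_ix_a$ and $y$ to $x_{i+1}x_1$, losing at most one earlier assignment. This contradicts maximality.
\end{proof}

\section{Proof of the main result, Theorem~\ref{main}}\label{smain}

Let $G$ be as in Theorem~\ref{main}, and put $\Delta=4b-k-4$, so that $1\le\Delta<k$. We will use the relations
\begin{gather}
h(n,k,b)=bn+\tfrac12(k-b)(k-3b-1)\ge bn-k^2/8,\label{eh1}\\
h(n,k,i+1)-h(n,k,i)=n-2k+3i+2.\label{eh2}
\end{gather}
Call a set $A$ of size $a\le b$ \emph{admissible} if, with $\gamma=b-a$,
\[
A\text{ is $(2\gamma+3)$-good},\qquad 8\gamma<\Delta,\qquad n\ge5k-9a .
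\]
The proof has two steps. A rough count around a longest cycle gives an admissible set, unless it already gives the required hub. A precise count then shows that an admissible set can be enlarged one vertex at a time, at the cost of two ears per vertex.

\subsection{Finding an admissible set}

\begin{prop}\label{start}
The graph $G$ has an admissible set or a $1$-good set of size more than $b$.
\end{prop}

Let $C$ be a longest cycle in $G$, and let $c$ be its length.

\begin{proof}[Proof under condition \textup{(i)}]
Put $\gamma_0=\lceil\Delta/8\rceil-1$ and $q=b-\gamma_0$. Since $8\gamma_0<\Delta$, we have $4q\ge k+5+4\gamma_0$. Together with $k\ge2t+1$ and $t\ge b+1$, this gives
\begin{equation}\label{eq}
2q\ge t+3,\qquad q\ge3\gamma_0+4,\qquad k-q\ge t+2 .
\end{equation}
In the bipartite graph between $V(C)$ and its complement, repeatedly delete vertices of $C$ with degree less than $k-q$ and other vertices with degree less than $q$. Suppose that nothing remains. At most $3kc/4$ edges were removed along with vertices of $C$, and $q-\frac12\ge(k+3)/4$. So~\eqref{eout} yields
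\[
e(G)\le\binom c2+\frac{3kc}4+\Bigl(q-\frac12\Bigr)(n-c)\le\Bigl(q-\frac12\Bigr)n+k^2\le bn-\frac{\Delta n}{16}+k^2\le bn-\frac{k^2}8,
\]
contrary to~\eqref{eh1}. Thus a nonempty bipartite graph $Q$ remains, with parts $A\subseteq V(C)$ and $Y$.

Let $y,y'\in Y$ be distinct and $S=N_Q(y)\cup N_Q(y')$. By Lemma~\ref{succ}, at most two edges of $C$ lie inside $S$. Hence $|S|\le(c+2)/2\le2q-2$, so $y$ and $y'$ have at least two common neighbors in $Q$. In particular, $Q$ is connected.

We next show that $a:=|A|\le t$; compare Jackson's theorem on cycles in bipartite graphs~\cite{Jac}. Take a longest path $P$ in $Q$ with both ends in $A$, and let $x_1,\dots,x_j$ be its vertices in $A$, in order. As $c(G)<2t+2$, each end has at most $t$ neighbors in $Y\cap V(P)$. By~\eqref{eq} there are distinct $y,y'\in Y\setminus V(P)$ adjacent to $x_1$ and $x_j$, respectively. All their neighbors in $Q$ lie on $P$, and two of these are common. So we can choose $i<i'$ with $y'x_i,yx_{i'}\in E(Q)$ and $i'-i$ minimum. Consider the cycle
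\[
x_1Px_i\,y'\,x_jPx_{i'}\,y\,x_1 .
\]
It contains $N_Q(y')$ and the set $\{x_{l-1}:x_l\in N_Q(y),\ l\ne1,i'\}$. If $i'>i+1$, these sets are disjoint, and the cycle has length at least $2(2q-2)\ge k$. Therefore $i'=i+1$, the cycle contains $x_1,\dots,x_j$, and $j\le t$. Since $Q$ is connected and $P$ is longest, $A$ has no other vertices.

Thus $q\le a\le t$, and each vertex of $A$ has at least $k-q\ge k-a$ neighbors in $Y$. If $a>b$, then $A$ is $1$-good by~\eqref{eq} and Lemma~\ref{good}. If $a\le b$, let $g=2(b-a)+3\le2\gamma_0+3<q$. Either $a=q$, or
\[
a+g+2=2b-a+5\le q+2\gamma_0+4\le2q .
\]
So $A$ is $g$-good by Lemma~\ref{good}. As $b-a\le\gamma_0$ and $n\ge18k$, it is admissible.
\end{proof}

\begin{proof}[Proof under condition \textup{(ii)}]
If no $\varepsilon$ works, there is a sequence of counterexamples with $n\ge3t$ and $b/t\to1$. Since $b<t$, also $t\to\infty$. We pass to subsequences when needed. By~\eqref{eh1},
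\begin{equation}\label{elow}
e(G)\ge tn-t^2/2-o(tn).
\end{equation}
Choose $v\notin C$ with $d:=d(v,C)$ maximum, and put $D=\max\{d,t/2\}\le t$. By~\eqref{eout}, Lemma~\ref{succ} and convexity in $c$,
\begin{equation}\label{eup}
e(G)\le\frac{c^2-d^2}2+D(n-c)+O(n)\le2t^2-\frac{d^2}2+D(n-2t)+O(n).
\end{equation}
Comparing this with~\eqref{elow}, we get
\begin{equation}\label{ecomp}
(t-D)(n-3t)+t^2/2-tD+d^2/2\le o(tn).
\end{equation}

Suppose that $D=t/2$. Then $n=(3+o(1))t$ and $d=o(t)$. Near equality in~\eqref{eup} forces $c=(2+o(1))t$. Only $o(t^2)$ edges join $C$ to $G-C$, so by~\eqref{elow} both $G[V(C)]$ and $G-C$ miss only $o(t^2)$ edges. They therefore contain $2$-connected subgraphs of minimum degree $(2-o(1))t$ and $(1-o(1))t$, respectively. Join these by two disjoint paths and apply Theorem~\ref{fan} in each. This gives a cycle of length at least $(3-o(1))t$, a contradiction.

So $D=d$, and~\eqref{ecomp} gives $d=(1-o(1))t$. The set $R=V(C)\setminus N(v,C)^+$ has $(1+o(1))t$ vertices. By~\eqref{eout} and Lemma~\ref{succ},
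\[
e(G)\le\binom{|R|}2+\sum_{y\notin R}\max\{d(y,R),t/2\}+O(n).
\]
In view of~\eqref{elow}, there is a set $Y$ of $n-t-o(n)\ge(2-o(1))t$ vertices outside $R$, each adjacent to all but $o(t)$ vertices of $R$. Hence all but $o(t)$ vertices of $R$ have at least $3t/2$ neighbors in $Y$. Let $A$ consist of $a=\lceil0.9t\rceil$ of these vertices. Lemma~\ref{good} applies with $q=(1-o(1))a$ and $g=2(b-a)+3\le0.2t+3$. Also $8(b-a)\le0.8t<\Delta$ and $5k-9a\le1.9t+10\le n$. So $A$ is admissible, a contradiction.
\end{proof}

\subsection{Enlarging an admissible set}

\begin{prop}\label{grow}
Let $A$ be an admissible set of size $a=b-\gamma$. Then $A$ is a $(b+1)$-hub, or $A+w$ is $(2\gamma+1)$-good for some $w\notin A$.
\end{prop}

The proof occupies this subsection. We suppose that both conclusions fail and show that $e(G)\le h(n,k,b)$. Put $L=k-1-2a\ge2$. The inequality $8\gamma<\Delta$ says that $4a\ge k+4\gamma+5$, that is,
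\begin{equation}\label{ea}
2a\ge L+4\gamma+6 .
\end{equation}
Let $f(j)$ be the maximum weight of an $A$-system with at most $j$ ears. Since $A$ is admissible and is not a $(b+1)$-hub,
\[
f(2\gamma+3)\le L\qquad\text{and}\qquad f(1)\ge k-2b-2=L-2\gamma-1\ge1 .
\]
So the least $g\ge1$ with $f(g+1)=f(g)$ satisfies $g\le2\gamma+2$. Fix an $A$-system $F$ with $g$ ears and weight $M:=f(g)\le L$. Then
\begin{equation}\label{emax}
\text{no $A$-system with at most $g+1$ ears has weight more than $M$.}
\end{equation}
Let $T=V(F)\setminus A$. We have $|T|=M+g$, and $e(F)=M+2g\le2a-2$ by~\eqref{ea}.

Call a vertex outside $A$ \emph{rich} if it has at least $2\gamma+3$ neighbors in $A$. Put
\[
\mu=f(2\gamma+1)+2\gamma+1\le L+2\gamma+1 .
\]
An $A$-system with at most $2\gamma+1$ ears has at most $\mu$ vertices outside $A$.

\begin{claim}\label{c1}
Every vertex $w\notin A$ has at most $\mu$ rich neighbors.
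\end{claim}

\begin{proof}
There is an $(A+w)$-system $F'$ with at most $2\gamma+1$ ears and weight at least $k-2(a+1)=L-1$. Let $i$ be the degree of $w$ in $F'$. Suppose that $w$ has $2-i$ rich neighbors outside $F'$. Join them to $w$ and apply Lemma~\ref{attach}. This gives an $A$-system with at most $2\gamma+2$ ears and weight at least $L+1$, which is impossible. So $i\le1$, and $w$ has at most $1-i$ rich neighbors outside $F'$.

If $i=1$, shorten the path of $F'$ that ends at $w$ until its end is rich or lies in $A$. By Lemma~\ref{attach}, all rich vertices of $F'$ lie in an $A$-system with at most $2\gamma+1$ ears. So there are at most $\mu$ of them.

If $i=0$, then $F'-w$ is an $A$-system of positive weight. If $w$ had $\mu$ neighbors in $F'-w-A$, it would be adjacent to all vertices of this graph. Inserting $w$ into an edge of $F'-w-A$ would then give $\mu+1$ vertices outside $A$ with no new ear. So $w$ has at most $\mu-1$ rich neighbors in $F'$, and at most one elsewhere.
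\end{proof}

Let $Z$ be an $a$-dense set over $U=V(F)$ that satisfies~\eqref{ecore} with $\beta=a$.

\begin{claim}\label{c2}
The set $Z$ is independent. Each of its vertices has at least $2\gamma+4$ neighbors in $A$ and is adjacent to no end of a component of $F-A$.
\end{claim}

\begin{proof}
The forest $F$ has $a-g$ components. Add $a-g$ new vertices of degree two to $G$ so as to link these components into a cycle $C^*$. The enlarged graph is $2$-connected, and $|C^*|=2a+M<k$.

We show that $C^*$ is taut. Any $C^*$-path $P$ lies in $G$ and extends along $F$ to an $A$-path. So its length is at most $L+2$, which is at most $2(a-g)$ by~\eqref{ea}. Suppose that $P$ is longer than an arc between its ends. This arc cannot contain all the new vertices. Replacing it by $P$ gives a longer cycle $C'$ that contains a new vertex. Delete the new vertices from $C'$ and add the missing vertices of $A$. We obtain an $A$-system in which every ear, except the one containing $P$, is an ear of $F$. Its weight is $|C'|-2|V(C')\cap A|>M$, contrary to~\eqref{emax}. Thus $C^*$ is taut, and by Lemma~\ref{taut} the components of $G[Z]$ have at most two vertices.

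Call a vertex of $A$ \emph{free} if its degree in $F$ is less than two. A vertex of $Z$ is not adjacent to both ends of an edge of $F$. So it has at most $e(F)/2\le a-1$ neighbors among the vertices of degree two in $F$.

Suppose that $uu'$ is an edge in $Z$. Each of $u,u'$ has at least $a$ neighbors in $F$, and hence a free neighbor. All their free neighbors lie in one component of $F$, since otherwise adding an ear $xuu'x'$ would violate~\eqref{emax}. So each of $u,u'$ has at most $e(F)/2+1\le a$ neighbors in $F$, and equality holds. This forces every component of $F$ to have even length, and it determines the neighbors of $u$ and $u'$ in each component as the same set of alternate vertices. Since $M\ge1$, some component has length at least four. It contains two common neighbors of $u$ and $u'$ at distance two, contrary to tautness.

So $Z$ is independent. Each $v\in Z$ has at least $a+1$ neighbors in $F$, of which at least two are free. Suppose that $v$ is adjacent to some $z\in T$ with $zx\in E(F)$ and $x\in A$. One of the free neighbors $x'$ of $v$ lies outside the component of $z$ in $F-zx$. Replacing $zx$ by $zvx'$ contradicts~\eqref{emax}. Thus $v$ is adjacent to no end of a component of $F-A$. It follows that $d(v,T)\le M/2$, and $d(v,A)\ge a+1-L/2\ge2\gamma+4$ by~\eqref{ea}.
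\end{proof}

Orient each component of $F$. Let $P_1,\dots,P_g$ be the components of $F-A$, where $P_i$ runs from $z_i$ to $z_i'$. Let $W$ be the set of vertices of $T$ with a neighbor in $Z$, and put $\omega=|W|$. By Claim~\ref{c2}, $W$ contains no $z_i$ or $z_i'$. Hence
\[
I:=W^+\cup\{z_1,\dots,z_g\}
\]
consists of $\omega+g$ vertices of $T$.

\begin{claim}\label{c3}
The set $I$ is independent and disjoint from $W$. In particular, $2\omega\le M$.
\end{claim}

\begin{proof}
If $w,w^+\in W$, delete the edge $ww^+$ from $F$ and join each of its ends to a neighbor in $Z$. If $I\cap W=\emptyset$ and $x^+,y^+\in I$ are adjacent, replace $xx^+$ and $yy^+$ by $x^+y^+$, and join each vertex of $\{x,y\}\cap W$ to a neighbor in $Z$. In both operations the chosen vertices of $Z$ may coincide.

The result is a linear forest whose part outside $A$ has $M+1$ edges and at most $M+g+2$ vertices, and so has at most $g+1$ components. Each vertex of $Z$ has at least $2\gamma+4\ge g+2$ neighbors in $A$. Now Lemma~\ref{attach} contradicts~\eqref{emax}.
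\end{proof}

We can now count the edges. Let $p$ be the number of vertices of $T$ that are not rich. By~\eqref{ea}, each of them has at least $a-2\gamma-2\ge L/2\ge\omega$ non-neighbors in $A$. By Claims~\ref{c1} and~\ref{c2}, at most $\omega(\mu+p)$ edges of $G[T\cup Z]$ meet $W$, and all its other edges lie in $T\setminus W$. So~\eqref{ecore} gives
\[
e(G)\le\binom a2+a(n-a)-p\omega+\omega(\mu+p)+e(T\setminus W).
\]
Since $h(n,k,a)=\binom a2+a(n-a)+\binom{L+1}2$, this can be written as
\begin{equation}\label{ecount}
e(G)\le h(n,k,a)-\binom{L+1}2+\sigma,\qquad\text{where }\ \sigma:=\omega\mu+e(T\setminus W).
\end{equation}
The set $T\setminus W$ consists of the independent set $I$ and $M-2\omega$ other vertices. Therefore
\begin{equation}\label{esig}
\sigma\le\omega\mu+\frac{M-2\omega}2\,(M+2g-1)\le\frac L2\max\{\mu,\,L+2g-1\}.
\end{equation}

\medskip
{\bf Case 1:} $\gamma\ge1$. By~\eqref{esig}, $\sigma\le\frac12L(L+4\gamma+3)\le\binom{L+1}2+3\gamma L$. By~\eqref{eh2} and $n\ge5k-9a$, we have $h(n,k,b)-h(n,k,a)\ge\gamma(3k-6a)\ge3\gamma L$. So $e(G)\le h(n,k,b)$.

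\medskip
{\bf Case 2:} $\gamma=0$ and $g=1$. Here~\eqref{esig} gives $\sigma\le\binom{L+1}2$, and again $e(G)\le h(n,k,b)$.

\medskip
{\bf Case 3:} $\gamma=0$ and $g=2$. Then $f(1)=L-1$ and $M=\mu=L$. In particular, each of $P_1,P_2$ has an edge, and no $A$-path contains all of $T$. The two ears start at different vertices and end at different vertices. We may number them so that the first does not start where the second ends. Consequently $G[T]$ has no hamiltonian path whose ends are $\{z_1,z_2\}$, $\{z_1,z_2'\}$ or $\{z_1',z_2'\}$.

The first two pairs show that $z_1'z_2'$ and $z_1'z_2$ are non-edges. The third shows that for each edge $uu^+$ of $P_i$, at least one of $z_iu^+$ and $z_{3-i}u$ is a non-edge. Choose such a non-edge for each of the $L-\omega$ edges with $u^+\notin W$. If $u\in W$, choose $z_iu^+$, as Claim~\ref{c3} allows. The chosen pairs lie in $T\setminus W$, and none lies inside $W^+$. They are distinct, except that $z_1z_2$ may be chosen twice.

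There are two more non-edges in $T\setminus W$ that do not lie inside $W^+$. One is $z_1'z_2$. The other is $z_1z_2'$ if $z_2'\in W^+$, and $z_1'z_2'$ otherwise. Adding the pairs inside $W^+$, we obtain
\[
e(T\setminus W)\le\binom{L+2-\omega}2-(L+1-\omega)-\binom\omega2=\binom{L+1}2-\omega L .
\]
So $\sigma\le\binom{L+1}2$, and~\eqref{ecount} gives $e(G)\le h(n,k,b)$. This proves Proposition~\ref{grow}.\qed

\subsection{Completing the proof of Theorem~\ref{main}}

A $1$-good set of size more than $b$ is a hub of the required kind. So by Proposition~\ref{start} we may take a largest admissible set $A$, of size $b-\gamma$. If $A$ is a $(b+1)$-hub, we are done. Otherwise Proposition~\ref{grow} gives a $(2\gamma+1)$-good set $A+w$. If $\gamma\ge1$, this is a larger admissible set. Hence $\gamma=0$, and $A+w$ is a $1$-good set of size $b+1$.\qed

\section{Proofs of Theorems~\ref{all} and~\ref{curve}}\label{srest}

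\subsection{Proof of Theorem~\ref{all}}

Let $\beta=b+\frac12$, and let $N$ be large in terms of $k$. By~\eqref{ecore}, there is a set $Z$ that is $\beta$-dense over $\emptyset$ and has $e(Z)>m(k)$. By Theorem~\ref{dirac}, every path in $G$ has fewer than $k^2$ vertices. So if $m(k)$ is large enough, a depth-first search tree of $G$ has a vertex with $N$ children whose subtrees meet $Z$. This vertex is not the root, because $G$ is $2$-connected. Let $U$ be the vertex set of the tree path from the root to it. Then $2\le|U|<k^2$, and $N$ components of $G-U$ meet $Z$.

In each of these choose a component $H$ of $G[Z\setminus U]$. It is $\beta$-dense over $U$, so (a) or (b) of Lemma~\ref{dense} holds if $|H|\ge3$. If $|H|\le2$, then (b) holds with $\ell=|H|-1$ in place of $\ell\ge2$. By the pigeonhole principle there are $2k^2$ components of $G-U$ that either all satisfy (a) with the same pair of ends, or all satisfy (b) with the same $\ell$, $N(u,U)$ and $N(u',U)$. Any path in $G$ avoids at least $k^2$ of these components.

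In the first case let $A$ be the pair of ends. Every $A$-path can be closed to a cycle with at least $2b-1$ more vertices. So it has at most $k-2b-2$ internal vertices, and $A$ is a $(b+1)$-hub.

In the second case let $A=N(u,U)\cup N(u',U)$. Given an $A$-path $P$, list the vertices of $A$ from one end of $P$ to the other, and link consecutive vertices through distinct components that avoid $P$. Some consecutive pair has one member in $N(u,U)$ and the other in $N(u',U)$, and this pair can be linked through $\ell+1$ vertices. The resulting cycle has at least $2|A|-1+\ell$ vertices besides the internal vertices of $P$. So $A$ is an $a$-hub for $a=|A|+\lfloor\ell/2\rfloor$. Since $2|A|+\ell>2\beta$, we have $a>b$. Since an $A$-path exists, $a\le t$.\qed

\subsection{Proof of Theorem~\ref{curve}}

{\bf Constructions.} For $\rho\le1/2$, join $K_2$ to disjoint cliques of order $\lfloor2\rho t\rfloor-1$, one of which may be smaller. This graph has circumference at most $2t$ and $(\rho+o(1))tn$ edges. Any $t$ vertices meet only $o(tn)$ of its edges.

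For $\rho>1/2$, let $\theta=(1-\sqrt{2\rho-1})/2$ and $j=\lfloor\theta t\rfloor$. Join $K_{t-j}$ to an independent set of size $(1-\theta+o(1))n$. Divide the remaining vertices into cliques of order $2j+1$, and join all of them to the same two vertices of $K_{t-j}$. Every cycle has length at most $\max\{2t,4j+4\}=2t$. There are $((1-\theta)^2+\theta^2+o(1))tn=(\rho+o(1))tn$ edges. After the deletion of any $t$ vertices, $(\theta^2-o(1))tn$ edges remain in the cliques of order $2j+1$.

\medskip
{\bf Upper bound.} We may assume that $\rho>1/2$. Let $C$ be a longest cycle, of length $c$, and let $R=V(G)\setminus V(C)$. Choose $v\in R$ with $d:=d(v,C)$ maximum, and put $j=\min\{t/2,\,t-d\}$ and $r=\lceil\sqrt k\rceil$. Let $Y_1$ be the set of vertices of $R$ with more than $2r$ neighbors on $C$, and let $Y_0=R\setminus Y_1$. We make three estimates.

First, at most $rn$ edges of $G[R]$ meet $Y_1$. Otherwise, by Theorem~\ref{EG}, these edges contain a cycle $D$ of length at least $2r$. At least half of its vertices lie in $Y_1$, so $e(D,C)>r|D|$. Partition $V(C)$ into at most $r$ arcs with at most $r$ vertices each. As $C$ is taut, no two independent edges join $D$ to the same arc. So each arc sends at most $|D|$ edges to $D$, a contradiction.

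Second, $e(Y_0)\le(j+3)|Y_0|$. To prove this, let $P$ be a $C$-path of length $\ell$ with ends $x,y$, and put $s=\lfloor(\ell-1)/2\rfloor$. Clearly $\ell\le c/2$. We claim that $C$ has two disjoint arcs of $s$ vertices that contain no neighbor of $v$. If $v\in P$, then by tautness we can take the arcs on both sides of the end of $P$ farther from $v$. Now let $v\notin P$. If $v$ had neighbors both among the $s$ vertices following $x$ and among the $s$ vertices following $y$, there would be a cycle of length at least $c-2s+\ell+2>c$. This gives one arc, and the opposite orientation gives the other. It follows that $2d\le c-2s+2$, and hence $\ell\le2j+5$. Each block $B$ of $G[Y_0]$ that has an edge is joined to $C$ by two disjoint paths. So~\eqref{efan} gives $2e(B)\le(2j+5)(|B|-1)$, and we sum over the blocks.

Third, some set $A$ of at most $t$ vertices meets all but $O(rn)$ edges between $C$ and $R$. Indeed, Lemma~\ref{succ} gives $\sum_{x\in C}d(x,R)\,d(x^+,R)\le n^2$. Take a matching of $\lfloor c/2\rfloor\le t$ edges of $C$, and from each edge put into $A$ an end with the larger number of neighbors in $R$. By the Cauchy--Schwarz inequality, $e(C-A,R)\le n\sqrt t+n$.

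Put $\theta=j/t\le1/2$ and $\xi=|Y_0|/n$. Since $rn+k^2=o(tn)$ and $d\le t-j$, the three estimates give
\[
\tau(G)\le(\theta\xi+o(1))tn\qquad\text{and}\qquad \rho\le\theta\xi+(1-\theta)(1-\xi)+o(1).
\]
The second inequality says that $(1-2\theta)(1-2\xi)\ge2\rho-1-o(1)>0$, so $\theta,\xi<1/2$. Hence
\[
1-2\sqrt{\theta\xi}\ge\sqrt{(1-2\theta)(1-2\xi)}\ge\sqrt{2\rho-1}-o(1),
\]
and $\theta\xi\le\varphi(\rho)+o(1)$.\qed

\section{Concluding remarks}

We have not found the best range of $n$ in Theorem~\ref{main}. A linear lower bound is necessary: $H_{n,k,2}$ has no $a$-hub with $a>2$, and by~\eqref{eh2} it has more than $h(n,k,b)$ edges when $k\le n<2k-(3b+7)/2$. In particular, $n\ge3t$ is not sufficient when $k$ is large and $b$ is near $k/4$. On the other hand, condition~(i) is quadratic in $k$ when $b-k/4$ is bounded. It would be interesting to know whether, for $b>k/4+1$, the inequality $e(G)>\max\{h(n,k,2),h(n,k,b)\}$ is enough for all $n\ge k$.

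For $b\le k/4+1$, Theorem~\ref{all} loses one level, and our $m(k)$ is very large. We know that the loss is unavoidable when $b=(k+1)/4$, but we do not know whether it is unavoidable for other values of $b$.

\end{document}
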